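\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\BA}{\mathbb A}
\newcommand{\BB}{\mathbb B}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BX}{\mathbb X}
\newcommand{\BY}{\mathbb Y}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[First-order CSP's: a short proof]{A Short Proof of the
Characterisation of First-Order Constraint Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larose, Loten and Tardif proved that the constraint satisfaction problem
of a finite relational structure is first-order definable exactly when
the square of one of its retracts dismantles to the diagonal. We give a
short proof whose only outside ingredient is Hanf's locality theorem.
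The main step is an induction showing that a product can be dismantled in
a bounded number of parallel rounds. It gives dismantlability and finite
duality together, so that Atserias' theorem is proved rather than
assumed, and neither trees nor structures of large girth are needed. We
also recover the recognition and solution algorithms and the algebraic
characterisation.
\end{abstract}

\maketitle

\section{Introduction}

For a finite relational structure $\BA$, the constraint satisfaction
problem $\BA$-CSP asks whether a given finite structure has a
homomorphism to $\BA$. Among the easiest such problems are those that a
first-order sentence can express. Atserias \cite{Ats} showed that this
happens exactly when $\BA$ has \emph{finite duality}, that is, when
finitely many obstructions account for all negative instances; Rossman
\cite{Ros} proved a more general preservation theorem. Larose, Loten and
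Tardif \cite[Theorem 5.7]{LLT} then found a criterion that can be checked
on $\BA$ itself: some retract of $\BA$ must have a square that dismantles
to its diagonal.

Their proof starts from Atserias' theorem. It uses the existence of
obstructions of large girth \cite{FV} and a count of core trees to pass
from bounded diameter to finite duality, shows that cores with tree
duality are rigid, and extracts a dismantling by iterating maps in
exponential structures. Brice\~no, Bulatov, Dalmau and Larose \cite{BBDL}
gave a second proof of the equivalence of dismantlability and finite
duality, by way of mixing properties, forests of walks and critical tree
obstructions; for first-order definability they refer to Atserias.
Recently Dorochko and Wrona \cite{DW} gave a new proof of the dichotomy of
Larose and Tesson \cite{LT} between first-order and {\bf L}-hard problems,
based on arc consistency and definable implications.

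In this paper we prove the equivalence of first-order definability,
finite duality and the dismantling criterion (Theorem~\ref{main}) in two
steps. Both concern \emph{links}, which are discrete homotopies between
homomorphisms. First, if $\BA$ is a core with a first-order definable
CSP, then Hanf locality gives a link between the two projections of
$\BA^2$ (Proposition~\ref{local}). Second, if there is such a link of
length $n$, then $n$ rounds of simultaneous deletions dismantle
$\BB\times\BA$ to the graph of a homomorphism, provided only that small
sets of constraints of $\BB$ are satisfiable (Proposition~\ref{rounds}).
For general $\BB$ this is finite duality, and for $\BB=\BA$ it is the
dismantling of the square. The proof is complete at the end of
Section~\ref{secdism}. Sections~\ref{seccomp} and~\ref{secsol} derive the
algorithmic and algebraic results of \cite{LLT} from it.

Here is the procedure when the target is the transitive tournament on
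$\{0,1,2\}$ and $\BB$ is a digraph without isolated vertices. Each vertex
of $\BB$ starts with the list $\{0,1,2\}$. In a round, all vertices at
once discard values for which they retain a substitute, meaning a value
that is at least as compatible with the current lists of their
neighbours. After one round the sources have list $\{0\}$, the sinks have
list $\{2\}$, and the other lists are unchanged. If $\BB$ has no directed
walk with three arcs, every other vertex has only sources as
in-neighbours and only sinks as out-neighbours, so the second round
leaves it with $\{1\}$. Two rounds thus produce a solution, however large
$\BB$ may be.

Several ideas below are borrowed. Links between projections appear in
\cite{DKL,LLT}. The structures of Section~\ref{seclocal} are variants of
a construction in \cite{LLT}, and playing such a construction against the
inability of first-order logic to detect connectivity is in the spirit of
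\cite{DKL,LT}. The relation between domination and maps adjacent to the
identity is standard \cite{BW,LLT}. Dismantling $\BB\times\BA$ in its
second coordinate comes from \cite[Section 7]{LLT}, where its success is
\emph{deduced from} finite duality. Deleting dominated vertices in rounds
is how Clarke, Finbow and MacGillivray \cite{CFM} and Offner and Ojakian
\cite{OO} compute the capture time of a cop-win graph, and our induction
is analogous to their lower bound on that time. What appears to be new is
Proposition~\ref{rounds}, and its use in place of the arguments about
trees, girth and exponentiation.

\section{Preliminaries}

We fix a finite relational vocabulary with arities between $1$ and $r$.
All structures are finite and non-empty, and $A$ denotes the universe of
$\BA$. A \emph{hyperedge} of $\BB$ is a tuple of some relation $R(\BB)$,
labelled by the symbol $R$. A map $h:B\to A$ \emph{respects} this
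hyperedge if it sends it into $R(\BA)$, and is a \emph{homomorphism} if
it respects all hyperedges. We write $\BB\to\BA$ if a homomorphism
exists. The problem $\BA$-CSP is \emph{first-order definable} if some
first-order sentence holds in exactly those $\BB$ with $\BB\to\BA$.

A \emph{retraction} is a homomorphism onto an induced substructure, called
a \emph{retract}, that fixes this substructure pointwise. A structure and
its retracts have the same CSP. A \emph{core} is a structure with no
proper retract; a smallest retract of any structure is a core. Every
endomorphism of a core is an automorphism, since one of its powers is a
retraction and hence the identity.

The \emph{product} $\BB\times\BA$ has universe $B\times A$, and a tuple
belongs to $R(\BB\times\BA)$ when its two projections belong to $R(\BB)$
and $R(\BA)$. The projections from $\BA^2$ to $\BA$ are denoted by
$\pi_1,\pi_2$. The \emph{graph} of a map $\varphi:B\to A$ is the
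substructure of $\BB\times\BA$ induced by the pairs $(b,\varphi(b))$, and
the \emph{diagonal} of $\BA^2$ is the graph of the identity.

\subsection{Obstructions}

The structure $\BA$ has \emph{finite duality} if there is a finite set
$\mathcal F$ of structures such that $\BB\not\to\BA$ exactly when some
member of $\mathcal F$ maps to $\BB$. In that case $\BA$-CSP is
first-order definable, because the existence of a homomorphism from a
fixed structure is expressed by an existential sentence.

Call $\BB$ \emph{$N$-satisfiable} if every set of at most $N$ of its
hyperedges is respected by some map $B\to A$. Then $\BA$ has finite
duality if and only if, for some $N$, all $N$-satisfiable structures map
to $\BA$. Indeed, given $\mathcal F$, let $N$ bound the number of
hyperedges of its members; given $N$, let $\mathcal F$ consist of the
structures with at most $rN$ elements that do not map to $\BA$, up to
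isomorphism.

\subsection{Links and domination}

Two homomorphisms $f,g:\BX\to\BY$ are \emph{adjacent} if
\[
\{f(x_1),g(x_1)\}\times\dots\times\{f(x_k),g(x_k)\}\subseteq R(\BY)
\quad\text{whenever } (x_1,\dots,x_k)\in R(\BX).
\]
A \emph{link} of length $n$ is a sequence $f_0,\dots,f_n$ of homomorphisms
in which consecutive terms are adjacent; we then write $f_0\approx f_n$.
This is an equivalence relation. Adjacency, and therefore $\approx$, is
preserved by composition with a homomorphism on either side.

We say that $y$ \emph{dominates} $x$ in $\BX$ if replacing any one
occurrence of $x$ by $y$ in a tuple of any $R(\BX)$ gives a tuple of
$R(\BX)$. This relation is reflexive and transitive. An element is
\emph{dominated} if some other element dominates it. A structure
\emph{dismantles} to an induced substructure if the latter can be reached
by deleting elements one at a time, each being dominated in the structure
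that remains at that moment.

\begin{lemma}\label{fold}
Let $\BY$ be an induced substructure of $\BX$, and let $s:X\to Y$ fix $Y$
pointwise. If $s(x)$ dominates $x$ in $\BX$ for every $x$, then $s$ is a
retraction, $s$ is adjacent to $\id_X$ as an endomorphism of $\BX$, and
$\BX$ dismantles to $\BY$.
\end{lemma}

\begin{proof}
In a tuple of $R(\BX)$ we may apply $s$ to any set of positions, one
position at a time, without leaving $R(\BX)$. This gives the first two
statements. For the third, delete the elements $x\notin Y$ in any order:
$s(x)$ is never deleted, and domination persists in induced
substructures.
\end{proof}

\begin{lemma}\label{distolink}
If $\BA^2$ dismantles to its diagonal, then $\pi_1\approx\pi_2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{fold}, each deletion is effected by a retraction adjacent to
the identity of the current structure. The composite $\rho$ of these
retractions takes values in the diagonal and satisfies
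$\id_{A^2}\approx\rho$. Hence
$\pi_1\approx\pi_1\rho=\pi_2\rho\approx\pi_2$.
\end{proof}

\section{Locality and links}\label{seclocal}

Distances in a structure are measured in the graph that joins two elements
when they lie in a common hyperedge. The \emph{$d$-neighbourhood} of $x$
is the substructure induced by the elements at distance at most $d$ from
$x$, with $x$ distinguished. We use the following textbook result.

\begin{theorem}[Hanf locality \cite{Hanf,FSV}; see {\cite[Theorem 4.12]{Lib}}]
\label{hanf}
For every first-order sentence $\Phi$ there is an integer $d\geq1$ with
the following property. If there is a bijection between two finite
structures under which corresponding elements have isomorphic
$d$-neighbourhoods, then $\Phi$ holds in both structures or in neither.
\end{theorem}

\begin{prop}\label{local}
If $\BA$ is a core and $\BA$-CSP is first-order definable, then
$\pi_1\approx\pi_2$.
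\end{prop}

\begin{proof}
Take $d$ as in Theorem~\ref{hanf} for a sentence defining $\BA$-CSP, and
put $n=2d+1$. Let
\[
Y=(\{0,n\}\times A)\cup(\{1,\dots,n-1\}\times A^2),
\]
and call the first coordinate of an element its \emph{level}. Given
$i,j\in\{1,2\}$, define $q_0,\dots,q_n:A^2\to Y$ by
\[
q_0(p)=(0,\pi_i(p)),\qquad q_t(p)=(t,p)\ \ (0<t<n),\qquad
q_n(p)=(n,\pi_j(p)).
\]
Let $\BY_{ij}$ be the least structure on $Y$ that makes $q_0,\dots,q_n$ a
link. Thus $R(\BY_{ij})$ consists of the tuples
$(q_{t_1}(p_1),\dots,q_{t_k}(p_k))$ where $(p_1,\dots,p_k)\in R(\BA^2)$
and $t_1,\dots,t_k$ differ pairwise by at most $1$. The rule
$q_t(p)\mapsto\pi_i(p)$ defines a homomorphism $\BY_{ii}\to\BA$, so the
disjoint union $\BY_{11}\sqcup\BY_{22}$ maps to $\BA$.

In $\BY_{ij}$, the $d$-neighbourhood of an element of level at most $d$
avoids level $n$, and so does not depend on $j$. That of any other element
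avoids level $0$, and so does not depend on $i$. Send each element of
$\BY_{ii}$ to its copy in $\BY_{i,3-i}$ if its level is at most $d$, and
to its copy in $\BY_{3-i,i}$ otherwise. This is a bijection from
$\BY_{11}\sqcup\BY_{22}$ to $\BY_{12}\sqcup\BY_{21}$ to which
Theorem~\ref{hanf} applies. Hence there is a homomorphism
$u:\BY_{12}\to\BA$.

The link $uq_0,\dots,uq_n$ shows that $\alpha\pi_1\approx\beta\pi_2$,
where $\alpha(a)=u(0,a)$ and $\beta(a)=u(n,a)$. Composing with
$(a,b)\mapsto(b,b)$ gives $\alpha\pi_2\approx\beta\pi_2$, and therefore
$\alpha\pi_1\approx\alpha\pi_2$. Now $\alpha(a)=uq_0(a,a)$, so $\alpha$ is
an endomorphism of the core $\BA$, hence an automorphism. Composing with
$\alpha^{-1}$ finishes the proof.
\end{proof}

\section{Dismantlability}\label{secdism}

\subsection{Dismantling in rounds}

Let $\BA$ and $\BB$ be any structures, and fix a linear order on $A$. The
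\emph{fibre} over $b\in B$ is the set $\{b\}\times A$. We define induced
substructures $\BX_0\supseteq\BX_1\supseteq\cdots$, starting from
$\BX_0=\BB\times\BA$. For $x,y\in X_t$, write $x\preceq_t y$ if $x$ and
$y$ lie in the same fibre and $y$ dominates $x$ in $\BX_t$. This is a
preorder. Let $X_{t+1}$ consist of one element from each of its maximal
equivalence classes, say the one whose second coordinate is least. Then
\begin{equation}\label{anti}
x,x'\in X_{t+1}\ \text{ and }\ x\preceq_t x'\quad\Longrightarrow\quad x=x'.
\end{equation}
For each $x\in X_t$ choose $s_t(x)\in X_{t+1}$ with $x\preceq_t s_t(x)$.
By \eqref{anti}, $s_t$ fixes $X_{t+1}$ pointwise, so Lemma~\ref{fold}
applies to it. It follows that $\BB\times\BA$ dismantles to every $\BX_t$,
and that
\[
\rho_0=\id,\qquad \rho_{t+1}=s_t\rho_t
\]
defines retractions $\rho_t:\BB\times\BA\to\BX_t$ that map each fibre into
itself.

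Suppose that $f_0,\dots,f_n$ is a link from $\pi_1$ to $\pi_2$ and that
$h:\BB\to\BA$ is a homomorphism. The maps
$(b,a)\mapsto(b,f_t(a,h(b)))$ then lead from the identity to a map that is
constant on fibres. We shall see that $t$ rounds undo $t$ steps of this
motion, and that at a given $b$ this depends on only a few hyperedges
being respected by $h$.

\begin{prop}\label{rounds}
Suppose that the projections of $\BA^2$ are joined by a link of length
$n$, and put $c=2r|A|^2$. If $\BB$ is $c^n$-satisfiable, then $\BX_n$ is
the graph of a homomorphism from $\BB$ to $\BA$.
\end{prop}

\begin{proof}
Let $\pi_1=f_0,\dots,f_n=\pi_2$ be the link. For a map $h:B\to A$, put
\[
g^h_t(b,a)=\bigl(b,f_t(a,h(b))\bigr).
\]
We prove the following by induction on $t=0,\dots,n$.
\begin{quote}
For every $b\in B$ there is a set $W_t(b)$ of at most $c^t$ hyperedges of
$\BB$ such that $\rho_t g^h_t(x)=x$ whenever $x\in X_t$ lies over $b$ and
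$h$ respects $W_t(b)$.
\end{quote}
As $g^h_0$ is the identity, we can take $W_0(b)=\emptyset$.

Assume the statement for some $t<n$, and fix $b$. For each pair
$x,y\in X_t$ over $b$ with $x\not\preceq_t y$, choose a \emph{witness}: a
tuple $(x_1,\dots,x_k)\in R(\BX_t)$ and a position $j$ such that $x_j=x$
and
\begin{equation}\label{wit}
(x_1,\dots,x_{j-1},y,x_{j+1},\dots,x_k)\notin R(\BX_t).
\end{equation}
Write $x_i=(b_i,a_i)$. Let $W_{t+1}(b)$ contain, for each chosen witness,
the hyperedge $(b_1,\dots,b_k)\in R(\BB)$ and all members of
$W_t(b_1),\dots,W_t(b_k)$. Its size is at most
$|A|^2(1+rc^t)\leq c^{t+1}$.

Let $h$ respect $W_{t+1}(b)$, let $x\in X_{t+1}$ lie over $b$, and put
$y=\rho_t g^h_{t+1}(x)$, an element of $X_t$ over $b$. We claim that
$x\preceq_t y$. If not, consider the witness for $x,y$. Since $h$ respects
$(b_1,\dots,b_k)$, the pairs $(a_i,h(b_i))$ form a tuple of $R(\BA^2)$.
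Since $f_t$ and $f_{t+1}$ are adjacent, it follows that
\[
\bigl(g^h_t(x_1),\dots,g^h_t(x_{j-1}),\,g^h_{t+1}(x_j),\,
g^h_t(x_{j+1}),\dots,g^h_t(x_k)\bigr)\in R(\BB\times\BA).
\]
Apply the homomorphism $\rho_t$. The $j$-th entry becomes $y$. For
$i\neq j$ the $i$-th entry becomes $x_i$ by induction, because $h$
respects $W_t(b_i)$. This contradicts \eqref{wit} and proves the claim.
Thus $x\preceq_t y\preceq_t s_t(y)$, and \eqref{anti} gives
$x=s_t(y)=\rho_{t+1}g^h_{t+1}(x)$. The induction is complete.

Now let $b\in B$, and choose $h$ respecting $W_n(b)$. As $f_n=\pi_2$,
every $x\in X_n$ over $b$ equals $\rho_n(b,h(b))$. So $\BX_n$ is the graph
of a map $\varphi$, and $\rho_n(b,a)=(b,\varphi(b))$ for all $b$ and $a$.
Finally, any $(b_1,\dots,b_k)\in R(\BB)$ is respected by some map $h$.
Applying $\rho_n$ to the hyperedge formed by the pairs $(b_i,h(b_i))$
shows that $(\varphi(b_1),\dots,\varphi(b_k))\in R(\BA)$.
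\end{proof}

\subsection{The characterisation}

We can now prove the theorem of Larose, Loten and Tardif, together with
that of Atserias.

\begin{theorem}\label{main}
For a finite relational structure $\BA$, the following are equivalent:
\begin{enumerate}
\item $\BA$-CSP is first-order definable;
\item the square of some retract of $\BA$ dismantles to its diagonal;
\item $\BA$ has finite duality.
\end{enumerate}
In particular, a core satisfies these conditions exactly when its own
square dismantles to the diagonal.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Let $\BC$ be a retract of $\BA$ that is a core. The
projections of $\BC^2$ are linked by Proposition~\ref{local}. Apply
Proposition~\ref{rounds} with $\BC$ as both instance and target; the
identity respects all hyperedges. It shows that $\BC^2$ dismantles to the
graph of an endomorphism $\varphi$, which must be an automorphism. The map
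$(b,a)\mapsto(\varphi(b),a)$ is an automorphism of $\BC^2$ that carries
this graph onto the diagonal, so $\BC^2$ dismantles to the diagonal as
well.

(2)$\Rightarrow$(3). By Lemma~\ref{distolink} and
Proposition~\ref{rounds}, the retract has finite duality. It has the same
CSP as $\BA$.

(3)$\Rightarrow$(1) was observed when finite duality was defined.
\end{proof}

\section{The complexity of recognition}\label{seccomp}

The results of this section and the next are due to \cite{LLT}. We include
them to show that nothing is lost by leaving out tree duality.

A round takes time polynomial in the sizes of $\BA$ and $\BB$, relations
being given as lists of tuples. Once a round deletes nothing, no later
round does. Hence the sequence $\BX_t$ reaches a final value $\BX_\infty$
in polynomial time. Under the hypotheses of Proposition~\ref{rounds} we
have $\BX_\infty=\BX_n$.

\begin{lemma}\label{rigid}
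Suppose that the projections of $\BA^2$ are linked. Then $\BA$ is a core
if and only if it has no dominated element, and in that case its only
endomorphism is the identity.
\end{lemma}

\begin{proof}
A core has no dominated element, by Lemma~\ref{fold}. Conversely, suppose
that no element is dominated, and let $e$ be an endomorphism. Composing
$\pi_1\approx\pi_2$ with $a\mapsto(a,e(a))$ gives $\id_A\approx e$. If $g$
is adjacent to $\id_A$, then $g(a)$ dominates $a$ for all $a$, so
$g=\id_A$. Following the link, we get $e=\id_A$.
\end{proof}

\begin{theorem}
One can decide in polynomial time whether a structure is a core with a
first-order definable CSP.
\end{theorem}

\begin{proof}
Compute $\BX_\infty$ for $\BB=\BA$, and accept if it is the diagonal and
$\BA$ has no dominated element. An accepted structure has a first-order
definable CSP by Theorem~\ref{main}, and is a core by
Lemmas~\ref{distolink} and~\ref{rigid}. Conversely, for a core with a
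first-order definable CSP, Propositions~\ref{local} and~\ref{rounds} show
that $\BX_\infty$ is the graph of an endomorphism, so the structure is
accepted by Lemma~\ref{rigid}.
\end{proof}

\begin{theorem}
Deciding whether a structure has a first-order definable CSP is
{\bf NP}-complete, even for digraphs.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, a retraction and a dismantling form a certificate.
For hardness we use the reduction of \cite{LLT}. Take a 3-SAT instance
with $m$ clauses, each having three distinct literals. Let $H$ have a
vertex $(i,\ell)$ for each literal $\ell$ of clause $i$, and an arc from
$(i,\ell)$ to $(i',\ell')$ when $i<i'$ and $\ell,\ell'$ are not
complementary. Let $T$ be the transitive tournament on $\{1,\dots,m\}$.
The map $p(i,\ell)=i$ is a homomorphism $H\to T$, and it sends the
out-neighbourhood of each vertex $v$ \emph{onto} that of $p(v)$; the same
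holds for in-neighbourhoods. A homomorphism $T\to H$ amounts to a
consistent choice of one literal per clause, so $T\to H$ exactly when the
instance is satisfiable.

If $T\to H$, then $H$ and $T$ have the same CSP. It is defined by the
absence of a directed walk with $m$ arcs, a first-order property.

Conversely, if $H$-CSP is first-order definable, let $C$ be a retract of
$H$ that is a core. Run the rounds on $H\times C$ and on $T\times C$, and
regard what remains of each fibre as a list of vertices of $C$. The next
list of a vertex is determined by its current list, the set of lists of
its out-neighbours and the set of lists of its in-neighbours. By
induction, $v$ and $p(v)$ always have the same list. By
Propositions~\ref{local} and~\ref{rounds}, the final lists on $H$ define a
homomorphism $H\to C$, which therefore has the form $\psi p$. Every arc of
$T$ is the image under $p$ of an arc of $H$, so $\psi$ is a homomorphism
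from $T$ to $C\subseteq H$.
\end{proof}

\section{Solutions and operations}\label{secsol}

The rounds find solutions, and so does any other order of deletion within
fibres.

\begin{corollary}
Suppose that $\BA^2$ dismantles to its diagonal. Starting from
$\BB\times\BA$, repeatedly delete an element dominated by another element
of its fibre, until this is impossible. Then $\BB\to\BA$ if and only if
the remaining structure $\BC$ is the graph of a homomorphism from $\BB$ to
$\BA$.
\end{corollary}

\begin{proof}
One direction is trivial, so assume that $\BB\to\BA$. The projections of
$\BA^2$ are linked by Lemma~\ref{distolink}, and Lemma~\ref{fold} gives a
retraction $\rho_0:\BB\times\BA\to\BC$ that maps each fibre into itself.
The proof of Proposition~\ref{rounds} uses no other property of $\rho_0$
and $\BX_0$, so we may start the rounds from $\BX_0=\BC$. They delete
nothing, and hence $\BC=\BX_n$ is the graph of a homomorphism.
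\end{proof}

An operation $f:A^k\to A$ with $k\geq3$ is \emph{$1$-tolerant} if, applied
coordinatewise to $k$ tuples of which at least $k-1$ belong to a relation
$R(\BA)$, it always returns a tuple of $R(\BA)$. It is a \emph{near
unanimity} operation if it returns $a$ whenever at least $k-1$ of its
arguments equal $a$. The next proof is that of \cite[Section 4]{LLT}, with
Lemma~\ref{rigid} supplying rigidity.

\begin{corollary}
The problem $\BA$-CSP is first-order definable if and only if $\BA$ has a
$1$-tolerant operation. On a core, every such operation is a near
unanimity operation.
\end{corollary}

\begin{proof}
If $\BA$-CSP is first-order definable, choose $N\geq2$ such that all
$N$-satisfiable structures map to $\BA$. Let $\BP$ be the structure on
$A^{N+1}$ whose hyperedges are the labelled tuples respected by at least
$N$ of the projections. Any $N$ hyperedges are respected by a common
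projection. So there is a homomorphism $\BP\to\BA$, and it is
$1$-tolerant.

Conversely, let $f$ be $1$-tolerant of arity $k$, and let $W$ be a minimal
set of hyperedges of a structure that no map to $A$ respects. If $W$ had
$k$ distinct members $e_1,\dots,e_k$, we could choose maps $h_i$
respecting $W\setminus\{e_i\}$, and $f(h_1,\dots,h_k)$ would respect $W$.
Hence $|W|<k$, and $\BA$ has finite duality.

Finally, for fixed $b$ the map $a\mapsto f(a,\dots,a,b,a,\dots,a)$ is an
endomorphism. On a core it is the identity, by Proposition~\ref{local} and
Lemma~\ref{rigid}.
\end{proof}

\section{Conclusion}

We have derived the characterisation of first-order definable CSP's from
one application of locality (Proposition~\ref{local}) and one induction
along a link (Proposition~\ref{rounds}). The argument is also
quantitative. The link built in Lemma~\ref{distolink} has length at most
$2|A|^2$. So if $\BA$-CSP is first-order definable, every negative
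instance has an unsatisfiable set of at most $(2r|A|^2)^{2|A|^2}$
hyperedges. We have made no attempt to optimise this bound.

The number of rounds needed to solve a positive instance is bounded
independently of the instance, and each round only consults neighbouring
lists. This may be compared with the theorem of Cuvelier and Morvan
\cite{CM}, obtained through tree duality, that targets with finite duality
have uniformly first-order definable homomorphisms. It would be
interesting to know whether dismantling in rounds has a counterpart for
the infinite targets studied in \cite{DW}.

\end{document}
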